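\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\EE}{\mathbb E}
\newcommand{\tO}{\widetilde O}
\newcommand{\Jl}{\mathcal J_{\rm LQG}}

\title{Policy Optimization with a Closed-Loop $\cH_\infty$ Guarantee:\\ Global Optimality over All Causal Policies\\ and the Exact Price of Robustness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Policy optimization (PO) for mixed $\cH_2/\cH_\infty$ control is known to keep each iterate robust and to minimize an upper bound on the $\cH_2$ cost of a nominal model. We ask whether the learning controller itself can be robust while it minimizes the true cost of the true, unknown plant. The answer is positive under standard regularity conditions, with output feedback, at every level $\gamma$ above the optimal $\cH_\infty$ level $\gamma_*$. From the nominal model alone we build an online policy gradient controller with closed-loop $\ell_2$-gain at most $\gamma$ on every sample path. It therefore tolerates all nonlinear, time-varying perturbations of gain below $1/\gamma$ while it explores and learns. If the perturbation is linear and time-invariant, of unknown order and norm $\delta<1/\gamma$, its expected cost over $T$ steps is within $\tO(\sqrt T)$ of the best achievable by \emph{any} causal policy that has the same guarantee and knows the plant. We identify this optimum exactly. When cost and robustness are measured on the same observed signal, we prove that it equals the \emph{unconstrained} LQG optimum whenever $\delta^2+\gamma^{-2}\le\gamma_*^{-2}$, and we find the sharp worst-case ratio otherwise. In particular, a robustness margin of $1/\sqrt2$ times the optimal one costs nothing asymptotically, anywhere in its uncertainty ball, and $1/\sqrt2$ cannot be improved.
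\end{abstract}

\section{Introduction}

Reinforcement learning improves a controller while that controller is running. For such a method to be trusted on a physical system, it must tolerate the dynamics that its model omits. Neither optimality nor adaptation provides this by itself. LQG regulators have no guaranteed margins \cite{doyle}, and unmodeled dynamics can destabilize adaptive controllers \cite{rohrs}.

Zhang, Hu and Ba\c{s}ar \cite{zhb} brought this issue into the theory of policy optimization (PO). For mixed $\cH_2/\cH_\infty$ state-feedback design, they proved that natural gradient and Gauss--Newton iterates satisfy the $\cH_\infty$ constraint automatically and converge globally. Three gaps separate this result from robust learning. The constraint holds for each \emph{frozen} iterate, which does not bound the gain of a loop that explores and changes its policy. The objective is an \emph{upper bound} on the cost of the \emph{nominal} model. And optimality is among \emph{linear} policies, although a learning controller is nonlinear. This leads to the following question.

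\begin{quote}
\emph{Can a learning controller meet a prescribed $\cH_\infty$ bound in closed loop and still converge, on the unknown plant, to the lowest cost that the bound permits? How far is that cost from the LQG optimum?}
\end{quote}

We answer both parts, through three contributions.
\begin{enumerate}
\item We determine the least average cost over all causal policies with $\ell_2$-gain at most $\gamma$, on every linear plant in the uncertainty ball. It is the value of an $\cH_2$ problem with one scalar constraint (Theorem \ref{thm:value}).
\item We give one policy gradient controller that attains this value on all these plants, with regret $\tO(\sqrt T)$ (Theorem \ref{thm:learn}). Its gain bound holds for every disturbance, horizon and random seed (Theorem \ref{thm:robust}).
\item For single-channel problems whose performance signal is observed, we find the sharp worst-case ratio between this value and the LQG optimum (Theorem \ref{thm:price}). It equals one on the nominal plant for every $\gamma>\gamma_*$, and on the entire ball for $\gamma\ge\sqrt2\gamma_*$. For linear time-invariant (LTI) controllers, the ratio is unbounded even on the nominal plant (\S\ref{sec:example}).
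\end{enumerate}

\paragraph{Related Work.}\mbox{}

\smallskip\noindent\textbf{Mixed $\cH_2/\cH_\infty$ Control.}
The classical theory minimizes an upper bound on the $\cH_2$ cost \cite{bh}. Over LTI controllers, the exact problem has a non-rational solution when the constraint is active \cite{megretski}. That solution was characterized in \cite{malik} under full information. The closest precedent for our first contribution is due to Hassibi and Kailath \cite{hk}, who showed that finite-horizon mixed $\cH_2/\cH_\infty$ \emph{estimation} with a known model is solved by nonlinear filters of bounded order. We use the $J$-spectral factorization approach to $\cH_\infty$ control \cite{ggld}. Enforcing dissipativity through a running energy balance is also familiar from haptics \cite{hr}.

\smallskip\noindent\textbf{PO for Robust Control.}
Work after \cite{zhb} gave sample-based methods \cite{zzhb,cui} and showed that stationary points of the two-channel problem are globally optimal \cite{pai}. These results concern linear policies and costs of risk-sensitive or upper-bound type.

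\smallskip\noindent\textbf{Adaptive and Online Control.}
Without a gain constraint, $\sqrt T$ regret is achievable \cite{as,ssh} and is the optimal order for LQR \cite{sf}. Robust synthesis is used within a learning scheme in \cite{dean}, with high-probability guarantees under a stochastic linear model. Worst-case gains of adaptive controllers are bounded in \cite{rantzer,cghm}, without optimality of the average cost. Regret and competitive ratio are combined in \cite{goel}. Our learner takes its policy class from Simchowitz, Singh and Hazan \cite{ssh}, together with the idea of absorbing model error by strong convexity. Its multiplier update comes from online optimization with long-term constraints \cite{mjy,ynw}. The angles in Theorem \ref{thm:price} are in the spirit of gap-metric theory \cite{vinnicombe}. We know of no earlier controller that combines an $\ell_2$-gain arbitrarily close to $\gamma_*$ with optimal average cost on an unknown plant.

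\paragraph{Notation.}
Transfer matrices are real and are written in the delay variable, $X(q)=\sum_jX_jq^j$. We call $X$ \emph{stable} if it is rational with no poles in $|q|\le1$, and \emph{bistable} if its inverse is also stable. Its adjoint on the unit circle is $X^*$, and $[X]_+=\sum_{j\ge0}X_jq^j$. We use the usual norms $\|X\|_2$ and $\|X\|_\infty$, and $\|X\|_1=\sum_j\|X_j\|$. For a signal $f$, $\|f\|$ is the $\ell_2$ norm and $\|f\|_T^2=\sum_{t=0}^{T-1}|f_t|^2$. Constants $C$ and $\rho\in(0,1)$ may change from line to line but do not depend on time.

\section{Preliminaries}

\subsection{Motivating Example: The Cost of Linearity}\label{sec:example}

Consider state feedback for $x_{t+1}=x_t+\alpha u_t+w_t$ with $z_t=(x_t,u_t)$ and $\alpha>0$. Every stabilizing LTI controller gives a map from $w$ to $z$ of the form
\[
\cT_\chi=q\Big(1+q\chi,\ \frac{(1-q)\chi-1}{\alpha}\Big),\qquad \chi\in\cH_\infty .
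\]
Put $\gamma_*^2=1+\alpha^{-2}$. On the unit circle,
\[
|\cT_\chi|^2=\gamma_*^2+2\operatorname{Re}\big[\chi\cdot\big(q-\alpha^{-2}(1-q)\big)\big]+|\cT_\chi-\cT_0|^2 .
\]
Average this against the Poisson kernel at $q_0=1/(1+\alpha^2)$. The middle term vanishes, and the kernel is at least $\alpha^2/(2+\alpha^2)\ge1/(2\gamma_*^2)$. Hence
\[
\|\cT_\chi\|_\infty^2\ge\gamma_*^2+\|\cT_\chi-\cT_0\|_2^2/(2\gamma_*^2).
\]
So $\gamma_*$ is the optimal $\cH_\infty$ level. For $\gamma^2=\gamma_*^2+1/8$, every feasible LTI controller has $\|\cT_\chi-\cT_0\|_2\le\gamma_*/2$, and its $\cH_2$ cost is at least $\gamma_*^2/4\ge1/(4\alpha^2)$.

The LQR cost is $\frac12+(\frac14+\alpha^{-2})^{1/2}\le1+1/\alpha$. The ratio of the two costs diverges as $\alpha\to0$. We will see that a nonlinear controller with gain at most $\gamma$ attains the LQR cost exactly.

\subsection{Bigger Picture: Mixed Design over All Causal Policies}

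The nominal plant is
\begin{equation}\label{eq:plant}
x_{t+1}=Ax_t+Bu_t+Dw_t+D_0d_t,\qquad y_t=C_yx_t+Fw_t+F_0d_t .
\end{equation}
It has two further outputs $z_t$ and $\zeta_t$, both linear in $(x_t,u_t,w_t,d_t)$. The channel from $w$ to $z$ measures robustness, $d$ is noise, and $|\zeta_t|^2$ is the stage cost. Let $\gamma_*$ be the infimum of the $\cH_\infty$ norm from $w$ to $z$ over stabilizing rational LTI controllers. We fix $\gamma>\gamma_*$ and make the usual assumption of $\cH_\infty$ theory.

\begin{assumption}\label{ass:plant}
$(A,B)$ is stabilizable and $(C_y,A)$ is detectable. On the unit circle, the system matrix of the channel $u\to z$ has full column rank, and that of $w\to y$ has full row rank.
\end{assumption}

A \emph{policy} is a sequence of measurable maps $u_t=\pi_t(y_0,\dots,y_t;\sigma)$, where $\sigma$ is an independent random seed.

\begin{definition}
A policy is \emph{$\gamma$-robust} if there is $\beta<\infty$ such that, for all $\sigma,x_0,w,d$ and $T$,
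\begin{equation}\label{eq:robust}
\|z\|_T\le\gamma\|w\|_T+\beta(|x_0|+\|d\|_T),\qquad
\|(x,u)\|_T\le\beta(|x_0|+\|w\|_T+\|d\|_T).
\end{equation}
\end{definition}

Stabilizing LTI controllers with $\cH_\infty$ norm at most $\gamma$ are $\gamma$-robust. The definition keeps the guarantee that motivates the $\cH_\infty$ constraint. If $w=\Delta(z)$ for any causal, possibly nonlinear and time-varying $\Delta$ with $\|\Delta(z)\|_T\le\delta\|z\|_T$ and $\delta<1/\gamma$, then every closed-loop trajectory satisfies
\[
\|z\|_T\le\beta(|x_0|+\|d\|_T)/(1-\gamma\delta).
\]

Performance is evaluated on a true plant in this ball.

\begin{definition}
An \emph{environment} is \eqref{eq:plant} in feedback with $w=\Delta z$, where $\Delta$ is a stable finite-dimensional LTI system and $\delta:=\|\Delta\|_\infty<1/\gamma$. If $w_t$ enters $y_t$ or $z_t$ directly, we require $\Delta(0)=0$ to exclude algebraic loops. The $d_t$ are i.i.d.\ $\mathcal N(0,I)$. The joint initial state $\bar x_0$ of the plant and $\Delta$ is centered Gaussian with positive definite covariance, independent of $d$.
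\end{definition}

The problem is to minimize $\limsup_T\frac1T\EE\|\zeta\|_T^2$ over $\gamma$-robust policies. For $\Delta=0$, this is exact mixed $\cH_2/\cH_\infty$ design without the restriction to linear controllers.

\subsection{Scattering Coordinates}

The next lemma plays the role that the Bounded Real Lemma plays in \cite{zhb}. It is a form of $J$-spectral factorization \cite{ggld}. All lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:scatter}
There is a bistable filter $(a,b)=\Psi(u,y)$, with $\dim a=\dim u$ and with no direct feedthrough from $u_t$ to $b_t$, that has the following properties.
\begin{enumerate}
\item[(i)] With $a$ as the control input, the plant and filter form an internally stable system. For $d=0$ and zero initial state,
\[
b=\Theta a+N_ww,\qquad z=Z_aa+Z_ww .
\]
Here $\Theta(0)=0$, $\|\Theta\|_\infty<1$ and $\|Z_w\|_\infty\le\gamma$. On the unit circle, $Z_a$ has full column rank and $N_w$ has full row rank.
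\item[(ii)] At each point of the unit circle, and for all complex vectors $a,b$,
\begin{equation}\label{eq:key}
|a|^2-|b|^2=\max\big\{|Z_aa+Z_ww|^2-\gamma^2|w|^2:\ \Theta a+N_ww=b\big\}.
\end{equation}
The maximizer is $w=\Omega(a,b)$ for a rational matrix $\Omega$ without poles on the circle.
\end{enumerate}
The filter depends only on $\gamma$ and on the nominal model from $(w,u)$ to $(z,y)$.
\end{lemma}

The controller runs $\Psi$ from zero initial state. Since $\Psi(0)$ is invertible and block triangular, choosing $u_t$ after seeing $y_t$ is equivalent to choosing $a_t$ after seeing $b_t$. We describe policies in the second way.

\section{Landscape and Algorithms}

\subsection{Optimization Landscape}

\begin{lemma}\label{lem:env}
In every environment and under every policy,
\begin{equation}\label{eq:env}
b=Ga+n,\qquad \zeta=Ha+m ,
\end{equation}
where $G,H$ are stable, $G(0)=0$ and $\|G\|_\infty<1$. The pair $(n,m)$ does not depend on the policy. It is the response of a stable finite-dimensional system to $\bar x_0$ and $d$.
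\end{lemma}

Let $N$ and $M$ be the transfer matrices from $d$ to $n$ and to $m$. We consider only environments that satisfy the usual regularity condition of LQG control.

\begin{assumption}\label{ass:env}
On the unit circle, $H$ has full column rank and $N$ has full row rank.
\end{assumption}

For $Q\in\cH_2$, define
\[
\cJ(Q)=\|M+HQN\|_2^2,\qquad g(Q)=\|QN\|_2^2-\|N+GQN\|_2^2,\qquad L_\lambda=\cJ+\lambda g .
\]
Under $a=Qn$, the first two are the stationary means of $|\zeta_t|^2$ and $|a_t|^2-|b_t|^2$. Since $G$ is stable, $Q$ is a Youla parameter for the true plant. Thus $\Jl:=\min_Q\cJ(Q)$ is its optimal LQG cost. Our candidate for the robust optimum is
\begin{equation}\label{eq:relax}
\cJ_*:=\min\{\cJ(Q):\ Q\in\cH_2,\ g(Q)\le0\}.
\end{equation}

\begin{lemma}\label{lem:kkt}
There is $\mu>0$ such that $L_\lambda-\mu\|\cdot\|_2^2$ is convex for all $\lambda\ge0$. Let $U,V$ be bistable with $U^*U=H^*H+\lambda(I-G^*G)$ and $VV^*=NN^*$. The minimizer of $L_\lambda$ is the stable matrix
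\[
Q_\lambda=-U^{-1}\big[U^{-*}(H^*M-\lambda G^*N)N^*V^{-*}\big]_+V^{-1}.
\]
Problem \eqref{eq:relax} is solved by $Q_*=Q_{\lambda_*}$ for some $\lambda_*\ge0$, and $L_{\lambda_*}(Q)\ge L_{\lambda_*}(Q_*)=\cJ_*$ for all $Q$.
\end{lemma}

\subsection{Policy Optimization Algorithms}

The policy $a=Q_*n$ need not be robust. Both algorithms therefore pass their proposed actions through a gate.

\paragraph{The gate.}
Divide time into episodes of lengths $2,4,8,\dots$. The \emph{balance} $S_t$ is the sum of $|b_s|^2-|a_s|^2$ over the steps $s<t$ of the current episode. A proposal $\hat a_t$ is applied if
\[
|\hat a_t|^2\le S_t+|b_t|^2 .
\]
Otherwise it is \emph{refused}, and $a=0$ is applied until the episode ends.

In an episode of length $T$, set
\[
h=\lceil\log^2T\rceil,\qquad\Lambda=h^\kappa,\qquad\eta=\Lambda^{-2}T^{-1/2},
\]
where $\kappa$ is a sufficiently large absolute constant. Both algorithms propose $0$ in the first $\lceil\Lambda^4\sqrt T\rceil$ steps (the \emph{saving phase}) and in the last $h$ steps. They differ on the remaining steps.

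\paragraph{Algorithm 1 (known environment).}
Compute $n=b-Ga$ and propose $(Q_*n)_t$. The memory of this controller consists of finite-dimensional linear filters, the balance, a clock and one bit.

\paragraph{Algorithm 2 (unknown environment).}
Here we assume that $\zeta_t$ is a known linear function of $(u_t,y_t)$.

\emph{Probing phase.} For $\lceil\sqrt T\rceil+h$ steps, propose vectors of independent uniform signs. For $0\le j<h$, let $\hat G_j$ and $\hat H_j$ be the averages of $b_ta_{t-j}^\top$ and $\zeta_ta_{t-j}^\top$ over the last $\lceil\sqrt T\rceil$ of these steps. Reset $\hat G_0=0$.

\emph{Learning phase.} Put $\hat n=b-\hat Ga$ and $\hat m=\zeta-\hat Ha$, evaluated on the whole record, and
\[
f_t(Q,\lambda)=|(\hat m+\hat HQ\hat n)_t|^2+\lambda\big(|(Q\hat n)_t|^2-|(\hat n+\hat GQ\hat n)_t|^2\big).
\]
Let $\cQ$ be the set of matrix polynomials of degree less than $3h$ with $\|Q\|_2\le h$. Starting from $Q=0$ and $\lambda=0$, propose $(Q^t\hat n)_t$ and update
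\begin{align*}
\textbf{Policy Gradient:}\qquad Q^{t+1}&=\operatorname{Proj}_{\cQ}\big[Q^t-\eta\nabla_Qf_t(Q^t,\lambda_t)\big],\\
\textbf{Multiplier:}\qquad\ \lambda_{t+1}&=\operatorname{Proj}_{[0,\Lambda]}\big[\lambda_t+\eta(|a_t|^2-|b_t|^2)\big].
\end{align*}
Algorithm 2 uses no knowledge of $\Delta$, its order, its decay rate, or the noise matrices $D_0,F_0$.

\section{Theoretical Results}

Assumptions \ref{ass:plant} and \ref{ass:env} are in force. The first theorem needs only the former.

\subsection{Robustness during Learning}

\begin{theorem}[Closed-Loop Robustness]\label{thm:robust}
Every policy whose actions pass through the gate is $\gamma$-robust, with $\beta$ depending only on \eqref{eq:plant} and $\Psi$. In particular, Algorithms 1 and 2 are $\gamma$-robust.
\end{theorem}

\subsection{Global Convergence}

\begin{theorem}[Exact Optimal Value]\label{thm:value}
Fix an environment. For every $\gamma$-robust policy there is a constant $C$, depending on the policy only through $\beta$, such that
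\begin{equation}\label{eq:lower}
\EE\|\zeta\|_T^2\ge T\cJ_*-C\sqrt T\qquad\text{for all }T .
\end{equation}
Algorithm 1 satisfies, with an absolute constant $c$ and an environment-dependent constant $C$,
\begin{equation}\label{eq:upper}
\EE\|\zeta\|_T^2\le T\cJ_*+C\sqrt T\log^cT\qquad\text{for all }T\ge2 .
\end{equation}
Hence $\cJ_*$ is the minimum average cost over all $\gamma$-robust policies.
\end{theorem}

\begin{theorem}[Global Convergence on an Unknown Plant]\label{thm:learn}
Algorithm 2 satisfies \eqref{eq:upper} in every environment. Almost surely, the gate refuses only finitely many of its proposals.
\end{theorem}

The last statement is a closed-loop counterpart of the implicit regularization in \cite{zhb}. In a stochastic environment, the algorithm eventually respects the constraint without intervention.

\subsection{The Price of Robustness}

\begin{theorem}[Sharp Price of Robustness]\label{thm:price}
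Suppose that $\zeta_t=z_t$ is a linear function of $(u_t,y_t)$ and that $\gamma_*>0$. Put $\varphi=\arcsin(\gamma_*\delta)$ and $\psi=\arccos(\gamma_*/\gamma)$. Then
\begin{equation}\label{eq:price}
\Jl\le\cJ_*\le\frac{\Jl}{\cos^2\big(\max\{\varphi-\psi,0\}\big)} .
\end{equation}
In particular, $\cJ_*=\Jl$ whenever $\delta^2+\gamma^{-2}\le\gamma_*^{-2}$. For all given values $0\le\gamma_*\delta<\gamma_*/\gamma<1$, the factor in \eqref{eq:price} is the supremum of $\cJ_*/\Jl$ over such plants and environments.
\end{theorem}

Combining the four theorems gives the following.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm:price}, let $\gamma\ge\sqrt2\gamma_*$. Then Algorithm 2 is $\gamma$-robust, and in every environment it has regret $\tO(\sqrt T)$ against the unconstrained LQG optimum of the true plant. For each ratio $\gamma/\gamma_*\in(1,\sqrt2)$, there are a plant and an environment in which no $\gamma$-robust policy attains that optimum.
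\end{corollary}

\section{Proofs of Main Results}

\subsection{Proof of Theorem \ref{thm:robust}}

The gate keeps every balance nonnegative, so $\|a\|_t\le\|b\|_t$ for all $t$. By causality, we may assume that $w$ and $d$ vanish from time $T$ on. By Lemma \ref{lem:scatter}(i),
\[
b=\Theta a+N_ww+f,\qquad z=Z_aa+Z_ww+f',\qquad\|f\|+\|f'\|\le C(|x_0|+\|d\|).
\]
Thus $(1-\|\Theta\|_\infty)\|a\|_t\le\|N_ww+f\|$ for all $t$. So $a,b\in\ell_2$, and internal stability gives the second bound in \eqref{eq:robust}.

Define the two-sided signal $w'=N_w^*(N_wN_w^*)^{-1}f$. Then $b=\Theta a+N_w(w+w')$. Integrating \eqref{eq:key} over the circle gives
\[
\|Z_aa+Z_w(w+w')\|^2-\gamma^2\|w+w'\|^2\le\|a\|^2-\|b\|^2\le0 .
\]
Hence $\|z\|\le\gamma\|w\|+2\gamma\|w'\|+\|f'\|$, which gives the first bound. \qed

\subsection{Proof of the Lower Bound in Theorem \ref{thm:value}}

The idea is that any record produced by the environment could also have been produced by a worst-case disturbance acting on the nominal plant. Fix a $\gamma$-robust policy and $T\ge1$. Since $\gamma\delta<1$, \eqref{eq:robust} implies that for every noise sequence and every $t$,
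\begin{equation}\label{eq:apriori}
\|(a,b)\|_t\le C(|\bar x_0|+\|d\|_t).
\end{equation}

\emph{Step 1: the average constraint is necessary.}
Let $s_t$ be the state of the internally stable system with inputs $(a,d)$ that underlies \eqref{eq:env}. By \eqref{eq:apriori}, $\sum_{t\le T}\EE|s_t|^2\le CT$. We can therefore fix a deterministic $\tau\in[T-\sqrt T,T]$ with $\EE|s_\tau|^2\le C\sqrt T$.

For this step only, set $d_t=0$ for $t\ge\tau$. This changes nothing before time $\tau$. By \eqref{eq:apriori}, $(a,b)\in\ell_2$, $\EE\|(a,b)\|^2\le CT$ and $\EE|(a_t,b_t)|^2\le C(t+1)$.

Extend $(a,b)$ by zero to negative times and put $\tilde w=\Omega(a,b)$. Drive the nominal system of Lemma \ref{lem:scatter}(i), on all of $\mathbb Z$, by $a$, $\tilde w$ and zero noise. Denote its plant state by $\tilde x$ and its robustness output by $\tilde z$. By construction, its $b$-output is $b$. So its pair $(u,y)=\Psi^{-1}(a,b)$ vanishes for $t<0$ and agrees with the actual record for $t\ge0$.

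On $t\ge0$, this is therefore a trajectory of \eqref{eq:plant} under the same policy and seed, and \eqref{eq:robust} applies to it. The Fourier coefficients of $\Omega$ decay exponentially. Hence both $|\tilde x_0|$ and the norm of $\tilde z$ over negative times are at most
\[
X:=C\sum_{t\ge0}\rho^t|(a_t,b_t)|,\qquad\text{where }\EE X^2\le C .
\]
Let $\tilde w_+$ be the restriction of $\tilde w$ to $t\ge0$. By \eqref{eq:key} and \eqref{eq:robust},
\[
\|a\|^2-\|b\|^2=\|\tilde z\|^2-\gamma^2\|\tilde w\|^2
\le X^2+(\gamma\|\tilde w_+\|+\beta X)^2-\gamma^2\|\tilde w_+\|^2\le CX\big(X+\|(a,b)\|\big).
\]
The right side has expectation at most $C\sqrt T$.

On $[\tau,\infty)$, the norm of $b$ is at most $\|G\|_\infty$ times the norm of $a$, plus $C|s_\tau|$. Since $\|G\|_\infty<1$, it follows that $\sum_{t\ge\tau}(|b_t|^2-|a_t|^2)\le C|s_\tau|^2$. Adding the two bounds gives
\begin{equation}\label{eq:nec}
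\EE\big(\|a\|_\tau^2-\|b\|_\tau^2\big)\le C\sqrt T .
\end{equation}

\emph{Step 2: $\operatorname{Cov}(n_0,\dots,n_t)\ge C^{-1}I$ for all $t$.}
Given $f$ supported on $[0,t]$, drive the environment on $\mathbb Z$ by $a=0$ and $d=N^*(NN^*)^{-1}f$. Then $b=f$. So $(u,y)$ vanishes for negative times, and the filter state is zero at time $0$. Thus $f$ is the response to some $(\bar x_0,d_0,\dots,d_t)$ of norm at most $C\|f\|$. In other words, the linear map from these variables to $(n_0,\dots,n_t)$ has a right inverse of norm at most $C$. Their covariance is uniformly positive definite, so the claim follows.

\emph{Step 3: nonlinear policies cannot lower the Lagrangian.}
Let $a^\circ=Q_*n$, $b^\circ=Ga^\circ+n$, $\zeta^\circ=Ha^\circ+m$ and $e=a-a^\circ$. Since $G(0)=0$, $e_t$ is a function of $(\sigma,n_0,\dots,n_t)$. Also $\EE\|e\|_T^2\le CT$. Write
\[
\mathcal L(a)=\|\zeta\|_\tau^2+\lambda_*(\|a\|_\tau^2-\|b\|_\tau^2).
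\]
The quadratic part of $\mathcal L$ is nonnegative, because $G$ is a causal contraction. Therefore
\[
\mathcal L(a)\ge\mathcal L(a^\circ)+2\sum_{t<\tau}\langle e_t,p_t-r_t\rangle,\qquad
p_t=\lambda_*a^\circ_t+\sum_{j\ge0}\big(H_j^\top\zeta^\circ_{t+j}-\lambda_*G_j^\top b^\circ_{t+j}\big),
\]
where $r_t$ is the part of the last sum with $j\ge\tau-t$. We have $\EE|r_t|^2\le C\rho^{\tau-t}$.

The signals $n,a^\circ,b^\circ,\zeta^\circ$ are outputs of a stable system driven by $d$. Their covariances at times $s\le t$ thus differ from the stationary ones by $O(\rho^t)$. In particular, $\EE\mathcal L(a^\circ)\ge\tau\cJ_*-C$.

The condition $\nabla L_{\lambda_*}(Q_*)=0$ says precisely that the stationary covariance of $p_t$ and $n_s$ vanishes for all $s\le t$. The actual covariance is therefore $O(\rho^t)$. By Gaussianity and Step 2, the conditional mean $\bar p_t=\EE[p_t\mid\sigma,n_0,\dots,n_t]$ satisfies $\EE|\bar p_t|^2\le C(t+1)\rho^{2t}$. Since $\EE\langle e_t,p_t\rangle=\EE\langle e_t,\bar p_t\rangle$, the Cauchy--Schwarz inequality gives
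\[
\EE\mathcal L(a)\ge\tau\cJ_*-C\sqrt T .
\]
With \eqref{eq:nec}, this yields $\EE\|\zeta\|_T^2\ge\EE\|\zeta\|_\tau^2\ge T\cJ_*-C\sqrt T$. \qed

\subsection{Proofs of Theorem \ref{thm:learn} and the Upper Bound in Theorem \ref{thm:value}}

Fix an episode and let $T$ be its length, so that it ends before time $2T$. The gate and \eqref{eq:env} give, on every sample path,
\begin{equation}\label{eq:sure}
\|a\|_{2T}\le\frac{\|n\|_{2T}}{1-\|G\|_\infty},\qquad\|\zeta\|_{2T}\le C(\|n\|_{2T}+\|m\|_{2T}).
\end{equation}
Finitely many episodes thus contribute only a constant, and we may assume that $T$ is large.

In this proof, $\tO(Y)$ denotes a quantity of size at most $Ch^cY$, where the absolute constant $c$ \emph{does not depend on $\kappa$}. A quantity is \emph{negligible} if it is $O(T^{-j})$ for every $j$. An example is $\rho^{h/2}$.

\medskip\noindent\textbf{Claim.} \emph{Outside an event of negligible probability, no proposal of the episode is refused, and for every $k\le T$ the first $k$ steps cost at most $k\cJ_*+\tO(\Lambda^4\sqrt T)$.}

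\medskip
By \eqref{eq:sure} and Cauchy--Schwarz, the exceptional event contributes negligibly to the expected cost. Summing over episodes then gives \eqref{eq:upper}, and the Borel--Cantelli lemma gives the statement about refusals. It remains to prove the Claim.

\emph{Step 1: truncation and concentration.}
Discard the event, of negligible probability, that some coordinate of $\bar x_0$ or of $d_t$ with $t<2T$ exceeds $h$ in absolute value. Let $d'$ be $d$ with such coordinates replaced by zero. It is i.i.d., bounded and centered, and its covariance is negligibly close to $I$.

Write $X^{[h]}=\sum_{j<h}X_jq^j$, $n'=N^{[h]}d'$ and $m'=M^{[h]}d'$. During the episode, $n-n'$ and $m-m'$ are negligible. The preceding episode ended with at least $h/2$ zero actions. By \eqref{eq:sure}, earlier actions therefore have negligible influence on $b$ and $\zeta$.

Let $\cF_t$ be generated by $\bar x_0$ and by the noise and probing signs up to time $t$. We use the following fact a bounded number of times, discarding the exceptional event each time.
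\begin{quote}
(A) Suppose $\xi_t$ is $\cF_t$-measurable, $|\xi_t|\le Y$ and $\EE[\xi_t\mid\cF_{t-10h}]=0$. Then, outside an event of negligible probability, $\sum_{t\in I}\xi_t=\tO(Y\sqrt{|I|})$ for all intervals $I$ in the episode.
\end{quote}
To prove (A), apply Azuma's inequality to each residue class modulo $10h$, with deviation $hY\sqrt{|I|}$, and take a union bound. Applied entrywise, it also covers arrays with $\tO(1)$ entries.

\emph{Step 2: saving, and Algorithm 1.}
In the saving phase, $b-n'$ is negligible. By (A), the balance at its end is at least
\[
\Lambda^4\sqrt T\|N\|_2^2-\tO(\sqrt T)\ge2\Lambda^3\sqrt T ,
\]
provided $\kappa$ and $T$ are large. While the actions are $\tO(1)$, each step costs $\tO(1)$. The saving phase, the probing phase, and any $O(h)$ further steps thus cost $\tO(\Lambda^4\sqrt T)$ in total.

The proposals of Algorithm 1 are $\tO(1)$ and negligibly close to $Q_*^{[h]}n'$. Suppose they have all been applied for $k$ steps after the saving phase. By (A), these steps cost $k\cJ(Q_*)+\tO(\sqrt T)$. They reduce the balance by $kg(Q_*)+\tO(\sqrt T)\le\tO(\sqrt T)$. So the next proposal is also accepted, and induction proves the Claim for Algorithm 1.

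\emph{Step 3: probing.}
We turn to Algorithm 2 and put $\varepsilon=T^{-1/4}$. Probing uses $O(\sqrt T)$ energy. So no probe is refused, and the remaining balance is at least $\Lambda^3\sqrt T=\Lambda/\eta$. Applying (A) to $(G^{[h]}a+n')_ta_{t-j}^\top-G_j$, with $a$ the sequence of probing signs, and likewise for $H$, gives
\begin{equation}\label{eq:est}
\|G^{[h]}-\hat G\|_1+\|H^{[h]}-\hat H\|_1=\tO(\varepsilon).
\end{equation}
Put $\tilde G=G^{[h]}-\hat G$ if \eqref{eq:est} holds, and $\tilde G=0$ otherwise. On the retained event, $\hat n=n'+\tilde Ga$ up to a negligible error.

\emph{Step 4: the effect of model error.}
Every $Q\in\cQ$ has $\|Q\|_1=\tO(1)$. Define $R(Q)=Q+Q\tilde GQ$. Up to $\tO(\varepsilon^2)$, this is the map from $n'$ to $a$ in the loop $a=Q(n'+\tilde Ga)$. The comparator
\[
\bar Q=Q_*^{[h]}-Q_*^{[h]}\tilde GQ_*^{[h]}
\]
lies in $\cQ$ and satisfies $\|R(\bar Q)-Q_*\|_2=\tO(\varepsilon^2)$. Since $g(Q_*)\le0$, we have $L_\lambda(R(\bar Q))\le\cJ_*+\tO(\Lambda\varepsilon^2)$ for $\lambda\in[0,\Lambda]$.

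On the convex set $\cQ$, the gradient of $L_\lambda\circ R-L_\lambda$ is $\tO(\Lambda\varepsilon)$. Hence, for $Q\in\cQ$ and any error $e$ with $\|e\|_2=\tO(\Lambda\varepsilon)$, strong convexity gives
\begin{align}
\langle\nabla L_\lambda(Q)+e,Q-\bar Q\rangle
&\ge L_\lambda(R(Q))-L_\lambda(R(\bar Q))+\mu\|Q-\bar Q\|_2^2-\tO(\Lambda\varepsilon)\|Q-\bar Q\|_2\notag\\
&\ge L_\lambda(R(Q))-\cJ_*-\tO(\Lambda^2\varepsilon^2).\label{eq:onepoint}
\end{align}

\emph{Step 5: the multiplier controls the balance.}
Let $t_0$ be the first learning step. Let $\tau$ be the first time at which $\lambda_\tau>\Lambda/2$ or the learning phase is over. Since $\|Q^t\|_1\|\tilde G\|_1\le1/2$, induction on $t$ shows that all proposals are $\tO(1)$. So $c_t:=|\hat a_t|^2-|b_t|^2$ is $\tO(1)$, and $\lambda_t+\eta c_t\le\Lambda$ for $t<\tau$.

A second induction shows that for $t_0\le t<\tau$, the proposal is accepted, the upper cap on $\lambda$ is inactive, and
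\begin{equation}\label{eq:spend}
\sum_{s=t_0}^tc_s\le\frac{\lambda_t+\eta c_t}{\eta}\le\frac{\lambda_{t+1}}{\eta}.
\end{equation}
Indeed, the first inequality follows from the induction hypothesis. It bounds the net spending by $\Lambda/\eta$, which the balance covers. So the proposal is accepted, and the update of $\lambda$ gives the second inequality.

\emph{Step 6: freezing the iterates.}
Fix $\tau'\le\tau$ and let $I=[t_0+10h,\tau')$. For $t\in I$, write $s=t-10h$. The gradients are $\tO(\Lambda)$, so on $[s,t]$ both iterates move by $\tO(\eta\Lambda)=\tO(\varepsilon^2)$. On this window, $a=Q^s(n'+\tilde Ga)+\tO(\varepsilon^2)$. Substituting this relation into itself once shows that $a_t,b_t,\zeta_t$ are within $\tO(\varepsilon^2)$ of the time-$t$ values of
\[
a'=R(Q^s)n',\qquad b'=n'+G^{[h]}a',\qquad\zeta'=m'+H^{[h]}a' .
\]
These values depend only on the $\cF_s$-measurable pair $(Q^s,\tilde G)$ and on $d'_{t-9h},\dots,d'_t$. The latter variables are independent of $\cF_s$.

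Put $\cJ_t=\cJ(R(Q^s))$ and $g_t=g(R(Q^s))$. Up to negligible errors, these are the means of $|\zeta_t'|^2$ and $|a_t'|^2-|b_t'|^2$ given $\cF_s$. The primed variables are defined and bounded by $\tO(1)$ on the whole probability space, so (A) applies. As $T\varepsilon^2=\sqrt T$, we get
\begin{equation}\label{eq:sums}
\sum_I(|\zeta_t|^2-\cJ_t)=\tO(\sqrt T),\qquad
\sum_I(c_t-g_t)=\tO(\sqrt T),\qquad
\sum_I(\lambda_tc_t-\lambda_sg_t)=\tO(\Lambda\sqrt T).
\end{equation}

Next, let $f'_t$ be $f_t$ with $(\hat n,\hat m,\hat G,\hat H)$ replaced by $(n',m',G^{[h]},H^{[h]})$. By \eqref{eq:est},
\[
\nabla f_t(Q^t,\lambda_t)=\nabla f_t'(Q^s,\lambda_s)+\tO(\Lambda\varepsilon).
\]
Given $\cF_s$, the gradient on the right has mean $\nabla L_{\lambda_s}(Q^s)$ up to a negligible error, all gradients being taken in the span of $\cQ$. Apply (A) to its centered inner product with $Q^s-\bar Q$, and then apply \eqref{eq:onepoint}. Since $T\Lambda^2\varepsilon^2=1/\eta$,
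\[
\sum_I(\cJ_t+\lambda_sg_t-\cJ_*)\le\sum_I\langle\nabla f_t(Q^t,\lambda_t),Q^t-\bar Q\rangle+\tO(1/\eta).
\]

\emph{Step 7: conclusion.}
Projection onto $\cQ$ does not increase the distance to $\bar Q$. Telescoping $\|Q^t-\bar Q\|_2^2$ therefore bounds the sum on the right by $2h^2/\eta+\eta T\,\tO(\Lambda^2)=\tO(1/\eta)$.

Similarly, $\lambda_{t+1}^2\le(\lambda_t+\eta c_t)^2$ and \eqref{eq:sums} give $\lambda_{\tau'}^2/(2\eta)\le\sum_I\lambda_sg_t+\tO(1/\eta)$. Adding the two bounds, we obtain
\begin{equation}\label{eq:master}
\sum_I(\cJ_t-\cJ_*)+\frac{\lambda_{\tau'}^2}{2\eta}\le\tO(1/\eta).
\end{equation}

Lemma \ref{lem:kkt} gives $\cJ_t-\cJ_*\ge-\lambda_*g_t$. By \eqref{eq:spend} and \eqref{eq:sums}, $\sum_Ig_t\le\lambda_{\tau'}/\eta+\tO(\sqrt T)$. Inserting both into \eqref{eq:master} yields $\lambda_{\tau'}^2-2\lambda_*\lambda_{\tau'}\le\tO(1)$, so $\lambda_{\tau'}=\tO(1)$.

The exponent of $h$ in this bound does not depend on $\kappa$. For $\kappa$ larger than that exponent and $T$ large, we get $\lambda_\tau\le\Lambda/2$. So $\tau$ is the end of the learning phase, and no proposal is refused. Finally, \eqref{eq:sums} and \eqref{eq:master} give $\sum_I|\zeta_t|^2\le|I|\cJ_*+\tO(\Lambda^2\sqrt T)$ for every $\tau'\le\tau$. This proves the Claim. \qed

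\subsection{Proof of Theorem \ref{thm:price}}

The first inequality in \eqref{eq:price} is immediate. For the second, we work in the Hilbert space $\ell_2$ of signals on $t\ge0$. Note that $\varphi+\psi<\pi/2$, because $\delta<1/\gamma$.

\emph{Step 1: a cone of affordable responses.}
By hypothesis, $z$ is a stable function of $(a,b)$. We can write it as $z=Z_aa+Z_b(b-\Theta a)$ with $Z_b$ stable. Then $Z_w=Z_bN_w$ and $M=Z_bN$.

Let $V_w$ be bistable with $V_wV_w^*=N_wN_w^*$, and put $\nu=V_w^{-1}(b-\Theta a)$. At each frequency, $|\nu|$ is the least norm of a $w$ that is feasible in \eqref{eq:key}, and all feasible $w$ give the same $z$. Hence, for $a,b\in\ell_2$,
\begin{equation}\label{eq:nu}
\|a\|^2-\|b\|^2=\|z\|^2-\gamma^2\|\nu\|^2 .
\end{equation}

Let $P$ be the orthogonal projection onto the closed subspace $\cG_0=Z_a\ell_2$. The nominal LTI closed loops are $(Z_b+Z_aQ)N_w$ with $Q$ stable. Each has the same $\cH_\infty$ norm as $(Z_b+Z_aQ)V_w$. Since $z-(Z_b+Z_aQ)V_w\nu\in\cG_0$, taking the infimum over $Q$ gives
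\begin{equation}\label{eq:dist}
\|(I-P)z\|\le\gamma_*\|\nu\| .
\end{equation}
If $\|Pz\|\le\tan\psi\,\|(I-P)z\|$, then $\|z\|\le\|(I-P)z\|/\cos\psi\le\gamma\|\nu\|$. By \eqref{eq:nu}, we conclude that
\begin{equation}\label{eq:cone}
\|Pz\|\le\tan\psi\,\|(I-P)z\|\quad\Longrightarrow\quad\|a\|\le\|b\| .
\end{equation}

\emph{Step 2: the true plant is a graph over the nominal one.}
For $s\in[0,1]$, let $H_s=(I-sZ_w\Delta)^{-1}Z_a$, so that $H_0=Z_a$ and $H_1=H$. The signal $z=H_sa$ is the nominal response to $a$ and $w=s\Delta z$. For it, $\|\nu\|\le\|w\|\le\delta\|z\|$, and \eqref{eq:dist} gives $\|(I-P)z\|\le\sin\varphi\,\|z\|$. Thus
\[
\|PH_sa\|\ge\cos\varphi\,\|H_sa\|\ge\tfrac12\cos\varphi\,\|Z_aa\| .
\]
The operators $PH_s:\ell_2\to\cG_0$ are therefore uniformly bounded below. They are norm-continuous in $s$, and $PH_0$ is onto. By the method of continuity, $PH_1$ is onto. So $H\ell_2$ is the graph of an operator $X:\cG_0\to\cG_0^\perp$ with $\|X\|\le\tan\varphi$.

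\emph{Step 3: moving the LQG solution into the cone.}
Let $v_i$ and $a_i$ be the columns of $V$ and $QV$, where $V$ is as in Lemma \ref{lem:kkt}. Put $b_i=v_i+Ga_i$. The output associated with $(a_i,b_i)$ is $z_i=Z_bv_i+Ha_i$, and
\[
\cJ(Q)=\sum_i\|z_i\|^2,\qquad g(Q)=\sum_i\big(\|a_i\|^2-\|b_i\|^2\big).
\]
As $Q$ ranges over $\cH_2$, the $a_i$ range independently over $\ell_2$. We may thus treat each column separately.

By Step 2, $z_i$ ranges over an affine space $\{(z',z'')\in\cG_0\oplus\cG_0^\perp:z''-Xz'=f\}$. With $Y=XX^*$, the least squared norm on this space is $\langle f,(I+Y)^{-1}f\rangle$. These minima sum to $\Jl$.

Let $k=1$ if $\varphi\le\psi$, and $k=\tan\psi/\tan\varphi$ otherwise. Choose
\[
z''=(I+kY)^{-1}f,\qquad z'=-kX^*z'' .
\]
This point lies in the affine space and satisfies $\|z'\|\le\tan\psi\,\|z''\|$. By \eqref{eq:cone}, the resulting $Q$ has $g(Q)\le0$.

The squared norm of the point is $\langle f,(I+k^2Y)(I+kY)^{-2}f\rangle$. By the spectral theorem, it exceeds the minimum by a factor of at most
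\[
\max_{0\le r\le\tan^2\varphi}\frac{(1+r)(1+k^2r)}{(1+kr)^2}
=1+\max_{0\le r\le\tan^2\varphi}\frac{(1-k)^2r}{(1+kr)^2}.
\]
This equals $1$ if $k=1$. Otherwise $k\tan^2\varphi=\tan\varphi\tan\psi<1$, so the last fraction is increasing on the interval. Its value at the right endpoint is $\tan^2(\varphi-\psi)$. This proves \eqref{eq:price}. The condition $\varphi\le\psi$ is equivalent to $\delta^2+\gamma^{-2}\le\gamma_*^{-2}$.

\emph{Step 4: sharpness.}
Only the case $\varphi>\psi$ needs proof. For $0<\vartheta<1$, take
\[
x_{t+1}=\vartheta x_t+\sqrt{1-\vartheta^2}\,d_t,\qquad y_t=x_t+w_t,\qquad z_t=\zeta_t=(y_t,u_t).
\]
Here $\gamma_*=1$. Let $\gamma=1/\cos\psi$ and
\[
w_t=\sin\varphi\,(y_{t-1}\sin\varphi+u_{t-1}\cos\varphi),
\]
so that $\delta=\sin\varphi$. Both assumptions hold. The stabilizing feedback $u=-y\tan\varphi$ cancels $w$, so $\Jl\le1/\cos^2\varphi$.

Let $f$ be the transfer function from $d$ to $x$. Then $\|f\|_2=1$ and $\|(1-q)f\|_2^2=2(1-\vartheta)$. Identify $y,u,z$ with their transfer functions from $d$ under $Q_*$. They satisfy
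\[
(1-q\sin^2\varphi)\,y-q\sin\varphi\cos\varphi\;u=f .
\]
For this plant $|\nu|=|y|$ at each frequency. By \eqref{eq:nu}, the constraint $g(Q_*)\le0$ reads $\|u\|_2\le\tan\psi\,\|y\|_2$. Take the inner product of the last display with $f$. As $\vartheta\to1$,
\[
1\le\cos\varphi\,\big(\cos\varphi\,\|y\|_2+\sin\varphi\,\|u\|_2\big)+o(1)\|z\|_2
\le\big(\cos\varphi\cos(\varphi-\psi)+o(1)\big)\|z\|_2 .
\]
Since $\cJ_*=\|z\|_2^2$, we obtain $\liminf_{\vartheta\to1}\cJ_*/\Jl\ge1/\cos^2(\varphi-\psi)$. \qed

\section{Discussions}

\subsection{State Feedback and Coprime-Factor Uncertainty}

The setting of \cite{zhb} has $y=x$, $D_0=D$ and $\zeta=z=Cx+Eu$, with $E^\top C=0$ and $E^\top E>0$. Our assumptions hold if $(A,B)$ is stabilizable, $(C,A)$ is detectable and $DD^\top>0$. For $\Delta=0$, Theorems \ref{thm:value} and \ref{thm:price} then show that the optimal mixed cost is the LQR cost for every $\gamma>\gamma_*$. The classical tradeoff in this problem disappears once nonlinear controllers are allowed.

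A static $\Delta$ replaces $(A,B)$ by $(A+D\Delta C,B+D\Delta E)$. In this case, Corollary \ref{cor} gives an adaptive LQR controller with regret $\tO(\sqrt T)$ and a deterministic robustness margin.

For output feedback, take $\zeta=z=(y,u)$ and let $w$ enter through the normalized coprime factors of the plant. Then $1/\gamma_*$ is the maximal margin of Glover and McFarlane \cite{gm}. The LQG controller has no guaranteed margin \cite{doyle}. Our results show that, for any regular noise model, the nominal LQG \emph{cost} is compatible with every margin below the maximal one.

\subsection{Why Nonlinear Policies Help}

By \eqref{eq:key}, a robust LTI controller must satisfy $|a|\le|b|$ at each frequency separately. A nonlinear controller can observe which frequencies the disturbance actually excites, and only needs the inequality on average over them. That average is the constraint $g(Q)\le0$. If the disturbance later moves to a frequency where the learned policy is fragile, the balance is used up and the controller falls back to $a=0$.

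\section{Concluding Remarks}

We have shown that one policy gradient controller can meet any $\cH_\infty$ level above the optimum in closed loop, while converging on each regular linear plant in the uncertainty ball to the best cost that this level permits. We close with two limitations.

\paragraph{Finite-time constants:}
The robustness guarantee holds from the first step. The regret bound has environment-dependent constants and a large power of $\log T$, which we have not optimized. Explicit dependence on the dimensions and on $1-\gamma\delta$ remains to be found.

\paragraph{Stronger notions of robustness:}
We bound the $\ell_2$-gain from the initial time, which is what the small gain theorem requires. We do not bound the incremental gain, and within an episode the controller may spend a balance that it saved earlier. It would be useful to know the optimal cost when the balance is capped at a fixed level.

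\begin{thebibliography}{99}\small
\bibitem{as} Y. Abbasi-Yadkori and C. Szepesv\'ari. Regret bounds for the adaptive control of linear quadratic systems. \emph{COLT}, 2011.
\bibitem{bh} D. S. Bernstein and W. M. Haddad. LQG control with an $H_\infty$ performance bound: a Riccati equation approach. \emph{IEEE Trans. Automat. Control} 34, 1989.
\bibitem{cghm} X. Chen, U. Ghai, E. Hazan and A. Megretski. Robust online control with model misspecification. \emph{L4DC}, 2022.
\bibitem{cui} L. Cui, T. Ba\c{s}ar and Z.-P. Jiang. Robust reinforcement learning for risk-sensitive linear quadratic Gaussian control. arXiv:2212.02072.
\bibitem{dean} S. Dean, H. Mania, N. Matni, B. Recht and S. Tu. Regret bounds for robust adaptive control of the linear quadratic regulator. \emph{NeurIPS}, 2018.
\bibitem{doyle} J. C. Doyle. Guaranteed margins for LQG regulators. \emph{IEEE Trans. Automat. Control} 23, 1978.
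\bibitem{gm} K. Glover and D. McFarlane. Robust stabilization of normalized coprime factor plant descriptions with $H_\infty$-bounded uncertainty. \emph{IEEE Trans. Automat. Control} 34, 1989.
\bibitem{goel} G. Goel, N. Agarwal, K. Singh and E. Hazan. Best of both worlds in online control: competitive ratio and policy regret. arXiv:2211.11219.
\bibitem{ggk} I. Gohberg, S. Goldberg and M. A. Kaashoek. \emph{Classes of Linear Operators, Vol. II}. Birkh\"auser, 1993.
\bibitem{ggld} M. Green, K. Glover, D. Limebeer and J. Doyle. A $J$-spectral factorization approach to $H_\infty$ control. \emph{SIAM J. Control Optim.} 28, 1990.
\bibitem{hr} B. Hannaford and J.-H. Ryu. Time-domain passivity control of haptic interfaces. \emph{IEEE Trans. Robot. Automat.} 18, 2002.
\bibitem{hk} B. Hassibi and T. Kailath. On nonlinear filters for mixed $H^2/H^\infty$ estimation. \emph{American Control Conference}, 1997.
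\bibitem{mjy} M. Mahdavi, R. Jin and T. Yang. Trading regret for efficiency: online convex optimization with long term constraints. \emph{J. Mach. Learn. Res.} 13, 2012.
\bibitem{malik} V. Malik, T. Kargin, J. Hajar and B. Hassibi. Optimal infinite-horizon mixed $H_2/H_\infty$ control. arXiv:2409.20020.
\bibitem{megretski} A. Megretski. On the order of optimal controllers in the mixed $H_2/H_\infty$ control. \emph{IEEE CDC}, 1994.
\bibitem{pai} C.-F. Pai, Y. Watanabe, Y. Tang and Y. Zheng. Policy optimization of mixed $H_2/H_\infty$ control: benign nonconvexity and global optimality. arXiv:2603.04843.
\bibitem{rantzer} A. Rantzer. Minimax adaptive control for a finite set of linear systems. \emph{L4DC}, 2021.
\bibitem{rohrs} C. E. Rohrs, L. Valavani, M. Athans and G. Stein. Robustness of continuous-time adaptive control algorithms in the presence of unmodeled dynamics. \emph{IEEE Trans. Automat. Control} 30, 1985.
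\bibitem{sf} M. Simchowitz and D. J. Foster. Naive exploration is optimal for online LQR. \emph{ICML}, 2020.
\bibitem{ssh} M. Simchowitz, K. Singh and E. Hazan. Improper learning for non-stochastic control. \emph{COLT}, 2020.
\bibitem{vinnicombe} G. Vinnicombe. Frequency domain uncertainty and the graph topology. \emph{IEEE Trans. Automat. Control} 38, 1993.
\bibitem{ynw} H. Yu, M. J. Neely and X. Wei. Online convex optimization with stochastic constraints. \emph{NeurIPS}, 2017.
\bibitem{zhb} K. Zhang, B. Hu and T. Ba\c{s}ar. Policy optimization for $\cH_2$ linear control with $\cH_\infty$ robustness guarantee: implicit regularization and global convergence. arXiv:1910.09496.
\bibitem{zzhb} K. Zhang, X. Zhang, B. Hu and T. Ba\c{s}ar. Derivative-free policy optimization for linear risk-sensitive and robust control design: implicit regularization and sample complexity. arXiv:2101.01041.
\bibitem{zdg} K. Zhou, J. C. Doyle and K. Glover. \emph{Robust and Optimal Control}. Prentice Hall, 1996.
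\end{thebibliography}

\appendix
\section{Supplementary Proofs}\label{app}

\subsection{Proof of Lemma \ref{lem:scatter}}

We use the following classical result \cite[Chapter XXIV]{ggk}. Suppose that a square rational matrix $\Pi$ has no poles on the unit circle and that its block Toeplitz operator on $\ell_2$ is invertible. Then $\Pi=W_-^*W_+$ with $W_\pm$ bistable, and the factors are unique once $W_+(0)=I$.

Choose $K,L$ such that $A-BK$ and $A-LC_y$ have spectral radius below one. Set
\[
\hat x_{t+1}=A\hat x_t+Bu_t+Lr_t,\qquad r=y-C_y\hat x,\qquad v=u+K\hat x-Q_0r ,
\]
with $Q_0$ stable. The map $\Psi_0:(u,y)\mapsto(v,r)$ is bistable, and $u_t$ does not enter $r_t$. With $v$ as input, the system is internally stable, and for $d=0$,
\[
z=T_1w+T_2v,\qquad r=T_3w .
\]
By the Youla parametrization \cite{zdg} and $\gamma>\gamma_*$, we can choose $Q_0$ so that $\|T_1\|_\infty<\gamma$. By Assumption \ref{ass:plant}, $T_2$ has full column rank and $T_3$ has full row rank on the circle.

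At each point of the circle, maximize $|T_1w+T_2v|^2-\gamma^2|w|^2$ subject to $T_3w=r$. The objective is strictly concave in $w$ and the constraint is surjective. So the maximizer is linear in $(v,r)$, with rational coefficients that have no poles on the circle. The maximum is a Hermitian form in $(v,r)$ with a rational matrix $\Pi$. Taking $r=0$ and $w=0$ shows that $\Pi_{11}\ge T_2^*T_2>0$. Taking $v=0$ shows that $\Pi_{22}<0$.

Let $\Sigma=\operatorname{diag}(I,-I)$. The Hermitian part of $\Sigma\Pi$ is $\operatorname{diag}(\Pi_{11},-\Pi_{22})>0$. So the Toeplitz operator of $\Sigma\Pi$, and hence that of $\Pi$, is invertible. Since $\Pi$ is real and Hermitian, uniqueness of the factors gives $\Pi=W_+^*\Sigma_0W_+$ with $W_+$ real and $\Sigma_0$ a constant real symmetric matrix. The inertia of $\Sigma_0$ is that of $\Pi$, which is that of $\Sigma$. Thus $\Pi=W^*\Sigma W$ with $W$ bistable.

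The signs of the diagonal blocks of $\Pi$ give
\[
W_{11}^*W_{11}>W_{21}^*W_{21},\qquad W_{22}^*W_{22}>W_{12}^*W_{12}.
\]
Multiply the off-diagonal blocks of $W$ by $s\in[0,1]$. The resulting matrix is invertible on the circle, since a null vector would satisfy $|W_{11}v|^2+|W_{22}r|^2\le|W_{12}r|^2+|W_{21}v|^2$. By the argument principle, the number of zeros of its determinant in the disc does not depend on $s$. There are none at $s=1$, so $W_{11}$ is bistable. Hence $\Theta=W_{21}W_{11}^{-1}$ is stable, with $\|\Theta\|_\infty<1$.

In particular $\|\Theta(0)\|<1$. So some constant real matrix that preserves $\Sigma$ maps the graph of $\Theta(0)$ onto the first coordinate subspace. After multiplying $W$ on the left by this matrix, we have $W_{21}(0)=0$. The preceding paragraph applies equally to the new $W$.

Set $\Psi=W\Psi_0$. Then
\[
v=W_{11}^{-1}(a-W_{12}r),\qquad b=\Theta a+(W_{22}-\Theta W_{12})r ,
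\]
and the Schur complement $W_{22}-\Theta W_{12}$ is bistable. Because $W_{11}$ is bistable, the system with input $a$ is internally stable. The rank claims follow from $Z_a=T_2W_{11}^{-1}$ and $N_w=(W_{22}-\Theta W_{12})T_3$. Identity \eqref{eq:key} restates $\Pi=W^*\Sigma W$. Taking $a=0$ in it gives $\|Z_w\|_\infty\le\gamma$. \qed

\subsection{Proof of Lemma \ref{lem:env}}

Since $\|Z_w\Delta\|_\infty\le\gamma\delta<1$, closing $w=\Delta z$ around the system of Lemma \ref{lem:scatter}(i) preserves internal stability. Linearity gives \eqref{eq:env}, with
\[
G=\Theta+N_w\Delta(I-Z_w\Delta)^{-1}Z_a .
\]
We have $G(0)=0$, because $\Theta(0)=0$ and either $\Delta(0)=0$ or $N_w(0)=0$.

Fix a point of the circle and $a\ne0$. Then $z=(I-Z_w\Delta)^{-1}Z_aa$ is nonzero. Taking $w=\Delta z$ in \eqref{eq:key} gives
\[
|a|^2-|Ga|^2\ge(1-\gamma^2\delta^2)|z|^2>0 .
\]
By compactness, $\|G\|_\infty<1$. \qed

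\subsection{Proof of Lemma \ref{lem:kkt}}

The quadratic part of $\cJ$ is $\|HQN\|_2^2$, which is at least $\mu\|Q\|_2^2$ for some $\mu>0$ by Assumption \ref{ass:env}. The quadratic part of $g$ is nonnegative, because $\|G\|_\infty<1$. Completing the square gives
\[
L_\lambda(Q)=\big\|UQV+U^{-*}(H^*M-\lambda G^*N)N^*V^{-*}\big\|_2^2+\text{const}.
\]
The formula for $Q_\lambda$ follows, since $UQV$ ranges over $\cH_2$.

Problem \eqref{eq:relax} minimizes a continuous, strongly convex function over a nonempty closed convex set, so it has a unique solution $Q_*$. Slater's condition holds, since $g(0)=-\|N\|_2^2<0$. Hence there is $\lambda_*\ge0$ such that $Q_*$ minimizes $L_{\lambda_*}$ and $\lambda_*g(Q_*)=0$. \qed

\end{document}
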